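\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Singular fibers and the signature]{Singular fibers and an exact Poincar\'e-Hopf type formula for the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the signature of a closed oriented manifold as a weighted number of singular fibers of a fold or Morin map with odd-dimensional fibers, in all dimensions of the source and the target. Only fibers with the largest possible number of folds of middle index contribute. The weight of such a fiber is an explicit function of the linking matrix of its vanishing spheres. For a $3$-dimensional target the weights are $0$ and $\pm1$, which extends the formula of Saeki and Yamamoto from $4$-manifolds to all $4l$-manifolds. The same weights represent the direct images of all Hirzebruch $L$-classes.
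\end{abstract}

\maketitle

\section{Introduction}

Fix $n,k\ge1$ and put $q=2k-1$. A smooth map $f\colon M^{n+q}\to N^n$ is a \emph{Morin map} if each of its singular points has a normal form
\[
f(u,v)=\Bigl(u,\ \pm v_1^{\mu+1}+\sum_{a=1}^{\mu-1}u_av_1^a\pm v_2^2\pm\dots\pm v_{2k}^2\Bigr),\qquad u\in\R^{n-1},\ v\in\R^{2k}.
\]
The points with $\mu=1$ are the \emph{folds}. We call a fold a \emph{middle fold} if exactly $k$ of the signs are negative. Morin maps are always taken in general position. For $n\le3$ every generic map is a Morin map.

How can the signature $\sigma(M)$ be read off from the singularities of a map? For Morse functions, Novikov additivity gives the answer. For fold maps $f\colon M^{4l}\to\R^2$, Kalm\'ar \cite{Ka} proved an analogue of a theorem of Chess \cite{Ch}:
\[
\sigma(M)/2\equiv t(f)+\tau(f)\pmod 2.
\]
Here $t(f)$ counts the double points of the curve of singular values and $\tau(f)$ measures the twisting along the singular set. An exact formula is known for stable maps $M^4\to N^3$. Saeki and Yamamoto \cite{SY06} showed that $\sigma(M)$ is the algebraic number of the singular fibers of type $\mathrm{III}^8$ in Saeki's classification \cite{Sae}. As is pointed out in \cite{Ka}, the earlier signature formulas for singular maps concern $4$-dimensional sources.

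In this paper we give an exact formula in all dimensions in which the fibers are odd-dimensional. Let $M$ and $N$ be oriented, let $n=2j+1$, and let $n+q$ be divisible by $4$. We call $y\in N$ a \emph{crossing} if $f^{-1}(y)$ contains $n$ middle folds. Choose coordinates $y_1,\dots,y_n$ centered at $y$ in which the $n$ sheets of singular values are the coordinate hyperplanes, and let $\varepsilon=\pm1$ be their orientation.

The preimage $W$ of a short segment of the diagonal $y_1=\dots=y_n$ is an oriented $2k$-dimensional cobordism. It is built on the fiber over the negative end by attaching $n$ handles of index $k$. After changing the signs of some coordinates, we may assume that the attaching spheres are rationally null-homologous in this fiber (Section~\ref{fibers}). Then the cores close up to classes $z_1,\dots,z_n\in H_k(W;\Q)$. Let
\[
A=(z_a\cdot z_b)
\]
be their intersection matrix. Up to sign it is the linking matrix of the attaching spheres. For $S=\diag(s_1,\dots,s_n)$ with $s_a>0$ put
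\[
G=(S-iA)^{-1}\ \text{ if $k$ is even},\qquad G=(S-A)^{-1}\ \text{ if $k$ is odd}.
\]
The \emph{weight} of the crossing is
\begin{equation}\label{weight}
w(f,y)=\varepsilon\,\frac{2\cdot j!}{n!\,\pi^{j+1}}\int_{(0,\infty)^n}\re\bigl(i^{-j-1}C(G)\bigr)\,ds_1\cdots ds_n,
\end{equation}
where
\[
C(G)=\sum_{\gamma\in\mathfrak S_n}\sgn(\gamma)\,G_{\gamma(1)\gamma(2)}G_{\gamma(2)\gamma(3)}\cdots G_{\gamma(n)\gamma(1)}.
\]
We will see that the integral converges and that $w(f,y)$ does not depend on the choices. Our main result is the following.

\begin{thm}\label{main}
Let $q$ be odd and let $n+q$ be divisible by $4$. Let $f\colon M^{n+q}\to N^n$ be a Morin map of a closed oriented manifold to an oriented manifold with trivial rational Pontryagin classes, for example to $\R^n$. Then
\[
\sigma(M)=\sum_{y}w(f,y),
\]
where $y$ runs over the crossings of $f$.
\end{thm}

For $n=1$ the weight is $\varepsilon\sgn A$. For $n=3$ the integral can also be evaluated, and we obtain a signed count which applies to every closed oriented manifold of dimension divisible by $4$.

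\begin{thm}\label{three}
Let $f$ be a stable map of a closed oriented $4l$-manifold $M$, $l\ge1$, to an oriented $3$-manifold. Then
\[
\sigma(M)=-\sum_y\varepsilon\,\sgn(A_{12}A_{23}A_{31}),
\]
where $y$ runs over the crossings and $\sgn0=0$.
\end{thm}

For $l=1$ such a signed count is the theorem of Saeki and Yamamoto. For maps with $1$-dimensional fibers they also related their singular fiber to the direct image of the first Pontryagin class \cite{SY06,SY07}. This extends to all fiber dimensions and all degrees as follows. Let $f\colon M\to N$ be a proper Morin map of oriented manifolds with $q$-dimensional fibers, where now $\dim N$ is arbitrary. For $n+q\equiv0\pmod4$, let $\omega_n(f)$ assign to a generic smooth $n$-simplex in $N$ the total weight of the crossings of the pulled back map.

\begin{thm}\label{Lclass}
The cochain $\omega_n(f)$ is a cocycle, and
\[
[\omega_n(f)]=f_!\,L_{(n+q)/4}(TM-f^*TN)\in H^n(N;\R).
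\]
In particular, if $N$ is closed, then $\sigma(M)=\sum_n\langle L(TN)\cup[\omega_n(f)],[N]\rangle$.
\end{thm}

\begin{cor}\label{bound}
\begin{enumerate}[\rm (i)]
\item There is a constant $C_n$, independent of $q$, such that in Theorem~\ref{main} at least $|\sigma(M)|/C_n$ fibers have a component containing $n$ middle folds. One can take $C_3=1$.
\item If in Theorem~\ref{Lclass} no component of a fiber contains $n$ middle folds, then $f_!L_{(n+q)/4}(TM-f^*TN)=0$.
\end{enumerate}
\end{cor}

Part (i) is similar to Gromov's lower bound for the number of multiple points of the discriminant in terms of the simplicial volume \cite{Gr}. For maps without singular points, part (ii) is the vanishing theorem for bundles with odd-dimensional fibers \cite{Me,LR,Eb13}. The next statement shows that Theorem~\ref{main} is never vacuous and explains its hypotheses. Its last two parts are direct consequences of a theorem of Ebert \cite{Eb11}.

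\begin{prop}\label{sharp}
Let $n,q\ge1$ and let $n+q$ be divisible by $4$.
\begin{enumerate}[\rm (i)]
\item If $q$ is odd, then some closed oriented $(n+q)$-manifold of non-zero signature has a Morin map to $\R^n$.
\item If $q$ is even, then no weighted count of singular fibers gives the signature for all Morin maps to closed stably parallelizable $n$-manifolds.
\item If $q$ is odd and $q\ge n$, then the multiples of the signature are the only rational Pontryagin numbers given by such a count.
\end{enumerate}
\end{prop}

As in \cite{SY06} and \cite{Ka}, we show that both sides of the formula are cobordism invariants and then compare them on generators. We do not need a classification of singular fibers. Instead we attach a Lagrangian subspace to each crossing and integrate an invariant form over its orbit under a real torus. This way of producing cocycles is due to Gelfand and MacPherson \cite{GM}, who used it on Grassmannians. Integrals of the shape \eqref{weight} also occur in Brown's work on graph complexes \cite{Br}. Our generators are families of functions on the fibers of a bundle, like the Morse function bundles of \cite{Ka}. On them we identify the total weight with a Chern character. For circle bundles, formulas for Chern classes in terms of singularities of a fiberwise function were found by Kazarian \cite{Kz}.

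For $n\ge5$ a generic map can have singularities which are not of Morin type, and we do not treat these. We also do not claim that the weights \eqref{weight} are rational for $n\ge5$. Applying any $\Q$-linear projection $\R\to\Q$ to them gives rational weights for which the theorems remain true.

Section~\ref{prelim} collects the known results that we use. Sections~\ref{lagr} and \ref{fibers} construct the weights and establish cobordism invariance. Section~\ref{bundles} treats function bundles, and Section~\ref{proofs} completes the proofs.

\subsection*{Notations}
We write $m=n+q$ and $i=\sqrt{-1}$. The standard Hermitian product $\langle\ ,\ \rangle$ is linear in the first variable. Fibers are oriented so that the orientation of the target followed by that of the fiber gives the orientation of the source. A level set of a function is oriented as the boundary of the sublevel set, with the outward normal first. Homology has complex coefficients in Sections~\ref{fibers} and \ref{bundles}, and rational coefficients in Section~\ref{proofs}. For an oriented $2k$-manifold $W$, the bilinear intersection form gives the Hermitian form
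\[
\beta(z,z')=\kappa\,z\cdot\overline{z'},\qquad \kappa=i^{k^2},
\]
on $H_k(W;\C)$. The vertical tangent bundle of a bundle $E\to B$ is $T_vE$.

\section{Preliminaries}\label{prelim}

\subsection{Morin maps as families of functions}\label{local}
A function germ has type $A_\mu$ if it is equivalent to $\pm v_1^{\mu+1}\pm v_2^2\pm\dots\pm v_{2k}^2$. Suppose that a proper map is locally of the form $(u,h(u,v))$ at each singular point, with $h(0,\cdot)$ of some type $A_\mu$. By multijet transversality, a small perturbation turns it into a Morin map in general position. General position means that the singular points of each fiber are versally unfolded, independently of each other. In particular, their numbers $\mu$ add up to at most the dimension of the target.

Given a fiber of a proper Morin map $f$, choose target coordinates $y=(b,t)$, $t\in\R$, such that $\partial/\partial t$ is not in the image of $df$ at the finitely many singular points of this fiber. Then $b\circ f$ is a submersion near the fiber. By Ehresmann's theorem, the preimage of a suitable small box is the product of a disk and a compact $2k$-manifold $W$. So $f$ is locally the projection
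\begin{equation}\label{family}
\{(y,x): h_y(x)=0\}\longrightarrow\{y\},
\end{equation}
where $h_y=t\circ f-t(y)$ is a smooth family of functions on $W$ without zeros on $\partial W$.

\subsection{Characteristic classes of bundles}
Let $\pi\colon E\to B$ be a smooth bundle of closed oriented $2k$-manifolds. The spaces $H_k(E_b;\C)$ form a flat bundle $V$ with the non-degenerate form $\beta$. Split it as $V^+\oplus V^-$ into a positive and a negative subbundle.

\begin{thm}[Atiyah \cite{At}]\label{atiyah}
If $j+k$ is even, then
\[
\pi_!L_{(j+k)/2}(T_vE)=2^j\ch_j(V^+-V^-).
\]
\end{thm}

This is the part of degree $2j$ of the formula $\ch(V^+-V^-)=\pi_!\prod_{a=1}^kx_a/\tanh(x_a/2)$.

By Serre's theorem, every rational homology class has a multiple represented by a closed stably parallelizable manifold. So Theorem~A of \cite{Eb11} can be stated as follows.

\begin{thm}[Ebert \cite{Eb11}]\label{ebert}
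Let $0\ne c\in H^m(BSO(d);\Q)$, $m>d$. If $d$ is odd, assume that $c$ is not a multiple of a component of $L$. Then $\langle c(T_vE),[E]\rangle\neq0$ for some bundle $E\to B$ of closed oriented $d$-manifolds over a closed stably parallelizable $(m-d)$-manifold.
\end{thm}

\subsection{Two h-principles}
Let $n\ge2$ and $r\gg n$. Let $\J$ be the space of $r$-jets of germs $(\R^{2k},0)\to(\R,0)$ which are regular or of type $A_\mu$ with $\mu\le n+1$. Its complement is closed, semialgebraic, invariant under coordinate changes, and of codimension $2k+3$. Hence Vassiliev's theorem applies to it \cite[Chapter III]{Va}; see also \cite[Theorem 5.5]{Ku}.

\begin{thm}[Vassiliev]\label{vass}
Let $F$ be a closed $2k$-manifold. The jet map from the space of smooth functions on $F$ with all jets in $\J$ to the space of sections of the corresponding subbundle of the jet bundle is a homology isomorphism.
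\end{thm}

Let $\Omega$ be the space of $r$-jets $(\R^{m+1},0)\to(\R^{n+1},0)$ which are regular or of contact type $A_\mu$ with $\mu\le n+1$, and put
\[
Y=ESO(m+1)\times_{SO(m+1)}\Omega .
\]
For a Morin map $f\colon M^m\to\R^n$ of a closed oriented manifold, the jets of $f\times\mathrm{id}_\R$ define a map $M\to Y$. Under it the universal bundle pulls back to $TM\oplus\R$. Two such Morin maps are \emph{cobordant} if they are joined by a Morin map of an oriented cobordism to $\R^n\times[0,1]$ which is a product near the boundary.

\begin{thm}[Ando {\cite[Theorem 1.1]{An08}}]\label{ando}
The cobordism class of $f$ is determined by the Pontryagin--Thom class of $M\to Y$ in the Thom spectrum of the negative of the universal bundle over $Y$. In particular, if two Morin maps give the same class in $H_m(Y;\Q)$, then for some $d>0$ the disjoint unions of $d$ copies of them are cobordant.
\end{thm}

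The h-principle assumed in \cite[Theorem 1.1]{An08} holds for these sets of jets by \cite{An07}; see also \cite[Section 9]{An08} and \cite{Sad}.

\section{Weights of Lagrangian subspaces}\label{lagr}

\subsection{The integral over a torus orbit}
Let $I$ be a finite ordered set. A subspace $\La\subset\C^I\oplus\C^I$ is \emph{Lagrangian} if $\dim\La=|I|$ and $\langle\xi,\eta'\rangle=\langle\eta,\xi'\rangle$ for all $(\xi,\eta),(\xi',\eta')\in\La$. The rule
\[
U(\La)(\xi-i\eta)=\xi+i\eta,\qquad(\xi,\eta)\in\La,
\]
identifies Lagrangian subspaces with unitary matrices. For $p\in(0,\infty)^I$, acting diagonally, put
\[
\La_p=\{(p^{-1/2}\xi,p^{1/2}\eta):(\xi,\eta)\in\La\},\qquad U_\La(p)=U(\La_p).
\]
For $n=2j+1$ consider the real closed form
\[
\theta=\frac{j!}{n!\,(2\pi i)^{j+1}}\tr(U^{-1}dU)^n
\]
on the unitary group. It is bi-invariant and additive under direct sums. It changes sign under $U\mapsto U^{-1}$, so \emph{it vanishes on every family of involutions}. For $|I|=n$ define
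\[
w(\La)=2^{j+1}\int_{(0,\infty)^I}U_\La^*\theta .
\]
We call $\La$ \emph{split} if $\La=T\oplus T^\perp$ for a subspace $T\subset\C^I$. The \emph{flip} at $a\in I$ is the map $(\xi_a,\eta_a)\mapsto(\eta_a,-\xi_a)$ which fixes the other coordinates.

\begin{lem}\label{elem}
\begin{enumerate}[\rm (i)]
\item The integral converges absolutely, and $|w(\La)|\le C_n$ for a constant $C_n$.
\item The function $w$ is alternating under permutations of $I$. It is unchanged if a pair $(\xi_a,\eta_a)$ is multiplied by a unit complex number, and it changes sign under a flip.
\item If $\La$ is split, then $U_\La^*\theta=0$. If $\La$ is a direct sum of Lagrangians belonging to two non-empty complementary subsets of $I$, then $w(\La)=0$. In particular $w(\La)=0$ if $\La$ contains $(e_a,0)$ or $(0,e_a)$.
\item If $\La=\{(\xi,H\xi)\}$ for a Hermitian matrix $H$, then $w(\La)$ is the right side of \eqref{weight} with $\varepsilon=1$ and $G=(S-iH)^{-1}$.
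\end{enumerate}
\end{lem}

\begin{proof}
(i) In the real coordinates of the space of matrices, $\theta$ is a combination of coordinate $n$-forms with bounded coefficients. The compositions of the maps $U_\La$ with the coordinate projections to $\R^n$ form a semialgebraic family with bounded images. Hence the cardinalities of their finite fibers are uniformly bounded \cite{BCR}. Now apply the area formula.

(ii) The first two operations conjugate $U_\La$ by a constant matrix, and the first one also permutes the variables. A flip replaces $p_a$ by $1/p_a$ and multiplies $U_\La$ on both sides by a constant diagonal matrix.

(iii) If $\La$ is split, then so is $\La_p$, and $U_\La(p)$ is an involution. In the second case $U_\La^*\theta$ is a sum of two $n$-forms, each depending on fewer than $n$ variables.

(iv) Put $p_a=1/s_a=e^{2t_a}$ and $D=\diag(dt_a)$. Differentiating the definition of $U=U_\La(p)$ gives $dU=UDU-D$, so $U^{-1}dU=DU-U^{-1}D$. Since $D^2=0$, the two terms have zero product in both orders. Therefore
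\[
\tr(U^{-1}dU)^n=\bigl(C(U)-C(U^*)\bigr)\,dt_1\cdots dt_n,\qquad C(U^*)=(-1)^j\,\overline{C(U)}.
\]
Substituting $U=2S^{1/2}(S-iH)^{-1}S^{1/2}-1$ gives the formula. The term $-1$ does not contribute: for $n>1$ only off-diagonal entries occur, and for $n=1$ only the imaginary part occurs.
\end{proof}

\subsection{The cocycle relation}
Let $|I|$ be arbitrary. An open face $\Phi$ of the cube $[0,\infty]^I$ is given by the set $I_0$ of the coordinates equal to $0$ and the set $I_1$ of the coordinates equal to $\infty$. Let $\La_\Phi$ be the projection of
\[
\{(\xi,\eta)\in\La:\xi_a=0\text{ for }a\in I_0,\ \eta_a=0\text{ for }a\in I_1\}
\]
to the remaining coordinates. This is a symplectic reduction, so $\La_\Phi$ is Lagrangian, and the reduction can be made in stages. For the facets $p_a=0$ and $p_a=\infty$ we write $\partial^0_a\La$ and $\partial^1_a\La$.

On $\Phi$ we have the form $\theta_\Phi=U_{\La_\Phi}^*\theta$. Identify $[0,\infty]$ with $[0,1]$ by $p\mapsto p/(1+p)$. For a semialgebraic $n$-chain $c$ in the cube put
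\[
\Theta(c)=\sum_\Phi\int_{c\cap\Phi}\theta_\Phi .
\]
We use the standard facts that semialgebraic chains are integral currents, that they are closed under boundary and push-forward, and that they compute singular homology \cite{HLTV}.

\begin{prop}\label{stokes}
We have $\Theta(\partial c)=0$ for every semialgebraic $(n+1)$-chain $c$. In particular, for $I=\{1,\dots,n+1\}$,
\begin{equation}\label{cocycle}
\sum_{a}(-1)^{a-1}\bigl(w(\partial_a^1\La)-w(\partial_a^0\La)\bigr)=0 .
\end{equation}
\end{prop}

\begin{proof}
The map $U_\La$ need not extend continuously to the closed cube, so we first describe its limits. Let $p^\nu$ tend to a point $p$ of a face $\Phi$, and suppose that $\La_{p^\nu}$ tends to $\La_\infty$. Put $J=I_0\cup I_1$. After flips at the elements of $I_1$ we may assume that $p^\nu_a\to0$ for all $a\in J$. We claim that
\begin{equation}\label{limit}
\La_\infty=(\La_\Phi)_p\oplus\La'',\qquad\text{where $U(\La'')$ is an involution.}
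\end{equation}

Rescaling the vectors of $\La$ with $\xi_J=0$ shows that $\La_\infty\supset(\La_\Phi)_p\oplus0$. Since both subspaces are Lagrangian in their ambient spaces, this gives the direct sum decomposition. Take two vectors $(\xi,\eta)$ and $(\xi',\eta')$ of $\La''$. Choose $(\xi^\nu,\eta^\nu)$ and $(\xi'^\nu,\eta'^\nu)$ in $\La$ whose rescalings converge to them. All their coordinates, except possibly $\eta^\nu_J$ and $\eta'^\nu_J$, tend to $0$. By linear algebra,
\[
(\xi^\nu,\eta^\nu)=(0,\zeta^\nu)+o(1)\quad\text{with }(0,\zeta^\nu)\in\La,\ \zeta^\nu\in\C^J.
\]
As $\La$ is Lagrangian, $\langle\zeta^\nu,\xi'^\nu\rangle=0$. Hence $\langle\eta^\nu_J,\xi'^\nu_J\rangle\to0$. This product is not changed by rescaling, so $\langle\eta,\xi'\rangle=0$. This holds for all pairs of vectors in $\La''$. Thus $\La''$ is split, and \eqref{limit} follows.

To prove the proposition we may assume that $c$ is a cell in an open face. Replacing $\La$ by its reduction, we may assume that this face is the open cube. Lift $c$ to a chain $\tilde c$ in the graph of $U_\La$. This is a bounded semialgebraic chain in the product of the closed cube and the unitary group. By Stokes' theorem, $\int_{\partial\tilde c}\theta=0$.

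Subdivide $\partial\tilde c$ into smooth cells, each lying over one open face $\Phi$. By \eqref{limit}, on such a cell the matrix $U$ is the direct sum of $U_{\La_\Phi}$ and a family of involutions, up to the constant factors coming from the flips. So on this cell $\theta$ is the pull-back of $\theta_\Phi$. Since $\partial\tilde c$ projects to $\partial c$, we get $\Theta(\partial c)=0$. Taking $c$ to be the whole cube gives \eqref{cocycle}.
\end{proof}

\subsection{Marked forms}
A \emph{marked form} is a finite-dimensional complex vector space $Z$ with a Hermitian form $\beta$, possibly degenerate, and a linear map $\ell=(\ell_a)\colon Z\to\C^I$. The functionals $\ell_a$ are its \emph{marks}. Put
\[
\La(Z)=\{(\ell(z),\eta):\beta(z,z')=\langle\eta,\ell(z')\rangle\text{ for all }z'\in Z\}.
\]

\begin{lem}\label{marked}
\begin{enumerate}[\rm (i)]
\item The subspace $\La(Z)$ is Lagrangian. It does not change if $\beta$ and $\ell$ are pulled back by a surjection $Z'\to Z$.
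\item Forgetting the mark $\ell_a$ gives $\partial^1_a\La(Z)$. Restricting to $\ker\ell_a$ and forgetting $\ell_a$ gives $\partial^0_a\La(Z)$.
\item Suppose that $\beta$ is pulled back by a map $Z\to V$ under which $\ker\ell$ and $Z$ have the same image. Then $\La(Z)$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Isotropy follows because $\beta$ is Hermitian. Let $Z_0$ be the intersection of $\ker\ell$ with the radical of $\beta$. The linear system defining $\La(Z)$, in the unknowns $(z,\eta)$, has rank $\dim Z-\dim Z_0$. So its solution space has dimension $|I|+\dim Z_0$. This space maps onto $\La(Z)$ with kernel $Z_0$. The second statement is immediate.

(ii) In both cases the face is contained in the Lagrangian of the new marked form, and the dimensions agree.

(iii) Put $T=\ell(Z)$. Every element of $T$ comes from a vector which maps to zero in $V$, so $T\oplus0\subset\La(Z)$. Taking $z=0$ gives $0\oplus T^\perp\subset\La(Z)$.
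\end{proof}

\section{Weights of singular fibers and cobordism invariance}\label{fibers}

\subsection{The Lagrangian of a crossing}
Let $y$ be a crossing of $f\colon M\to N^n$, with fiber $F$ and middle folds $x_1,\dots,x_n$. Choose coordinates $y_1,\dots,y_n$ as in the introduction, with no condition on the attaching spheres. Near $x_a$, the functions $y_b\circ f$, $b\ne a$, and suitable functions $v=(v_-,v_+)\in\R^k\times\R^k$ are coordinates on $M$ in which
\[
y_a\circ f=Q(v)=|v_+|^2-|v_-|^2 .
\]
Orient $\R^{2k}$ so that the level sets of $Q$ get their orientation as fibers. Orient $D^-=\R^k\times0$ and $D^+=0\times\R^k$ so that $D^+\cdot D^-=1$.

The local homology groups at $0$ of the cones $\{Q\le0\}$ and $\{Q\ge0\}$ are generated by $D^-$ and $D^+$. Near $x_a$ the fiber $F$ is contained in both cones. This gives two functionals
\[
\ell_a^-,\ell_a^+\colon H_k(F)\to\C .
\]
Any $2k$-dimensional submanifold of $M$ containing $F$ is tangent to $\ker df$ at $x_a$. So $v$ identifies it locally with $\R^{2k}$, and it can be used to compute these functionals. Up to a common sign, they therefore depend only on the coorientation $dy_a$ of the sheet. Put
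\[
\La(f,y)=\{(\ell^-(z),\kappa\,\ell^+(z)):z\in H_k(F)\}.
\]

Write $f$ near $F$ in the form \eqref{family}, and coorient the sheets towards the side where the critical value of $h_y$ is negative. The functionals $\ell_a^-$ extend to $H_k(\{h_y\le0\})$.

\begin{lem}\label{slab}
Let $Z=H_k(\{h_y\le0\})$, with the form $\beta$ of $W$ and the marks $\ell_a^-$. Then $\La(f,y)=\La(Z)$.
\end{lem}

\begin{proof}
Let $z\in H_k(F)$ and $z'\in Z$. Push $z$ upwards and $z'$ downwards along a gradient of $h_y$. The resulting cycles meet only at the points $x_a$, near which they are $\ell_a^+(z)D^+$ and $\ell_a^-(z')D^-$. Thus
\[
z\cdot z'=\sum_a\ell^+_a(z)\,\ell^-_a(z'),
\]
and $\La(f,y)\subset\La(Z)$.

It remains to compare dimensions. A thin slab $W'=h_y^{-1}[-\delta,\delta]$ deformation retracts onto $F$. The map $(\ell^-,\ell^+)$ is the first map of the Mayer--Vietoris sequence
\[
H_k(W')\to H_k(W',\partial_-W')\oplus H_k(W',\partial_+W')\to H_k(W',\partial W').
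\]
By Lefschetz duality the two maps have the same rank. The middle term has dimension $2n$, so this rank is $n$.
\end{proof}

We define $w(f,y)=\varepsilon\,w(\La(f,y))$. Let us check that this is independent of the choices. Replacing $y_a$ by $-y_a$ interchanges the two cones and reverses the orientation of $\R^{2k}$. So $(\ell_a^-,\ell_a^+)$ becomes $(\ell_a^+,(-1)^{k+1}\ell_a^-)$. Since $\kappa^2=(-1)^k$, the Lagrangian changes by the flip at $a$ and the phase $\kappa^{-1}$, while $\varepsilon$ changes sign. Lemma~\ref{elem}(ii) shows that $w(f,y)$ is unchanged. The same lemma takes care of permutations and of the orientation of $D^-$.

Next we compare this definition with \eqref{weight}. Let $T$ be the projection of $\La(f,y)$ to the first summand, and choose $J$ with $T\oplus\C^J=\C^n$. Suppose that $(\xi,\eta)\in\La(f,y)$ has $\xi\in\C^J$ and $\eta_J=0$. Then $\xi=0$, and $\eta$ is orthogonal to both $T$ and $\C^J$, so $\eta=0$. Hence after the flips at $J$ the Lagrangian is the graph of a Hermitian matrix $H$.

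Now $\ell^-$ is onto, which means that the attaching spheres are rationally null-homologous. Apply Lemma~\ref{slab} to the preimage of the diagonal. It gives $H_{ab}=\beta(z_b,z_a)$. So $H=A$ for even $k$ and $H=-iA$ for odd $k$. By Lemma~\ref{elem}(iv), the two definitions of $w(f,y)$ agree.

Finally, Lemma~\ref{elem}(iii) shows:
\begin{equation}\label{components}
w(f,y)=0\quad\text{unless $x_1,\dots,x_n$ lie in one component of $F$.}
\end{equation}

\subsection{The crossings form a cycle}
We prove this in a more general form, which will be needed in Section~\ref{bundles}. Let $h_y$, $y\in O$, be a family of functions on a compact oriented $2k$-manifold $W$, without zeros on $\partial W$, such that \eqref{family} is a Morin map. In addition, take finitely many classes $z_\alpha\in H_k(W)$ and functions $\phi_\alpha$ on $O$. We assume that the \emph{auxiliary walls} $\{\phi_\alpha=0\}$ are regular and in general position with respect to each other and to the singular values. Put
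\[
Z_y=H_k(\{h_y\le0\})\oplus\C^{\{\alpha\,:\,\phi_\alpha(y)\ge0\}}.
\]
Map $Z_y$ to $H_k(W)$ by the inclusion and by $e_\alpha\mapsto z_\alpha$, and pull back $\beta$.

Suppose that all singular points over $y$ are middle folds. We mark $Z_y$ by their functionals $\ell_a^-$ and by the coordinates $\alpha$ with $\phi_\alpha(y)=0$. Each mark belongs to a hypersurface through $y$. Its positive side is the one where the critical value is negative, or where $\phi_\alpha>0$, respectively.

We call $y$ a \emph{crossing} if there are exactly $n$ marks, and give it the weight $w(\La(Z_y))$. The crossings form a submanifold of codimension $n$, on which the weight is locally constant. Reordering the marks changes the weight and the coorientation by the same sign. Without auxiliary walls these are the weights defined above, by Lemma~\ref{slab}.

\begin{prop}\label{cycle}
If $\dim O=n+1$, then the weighted cooriented arcs of crossings form a cycle.
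\end{prop}

\begin{proof}
Let $0\in O$ lie in the closure of these arcs. Let $x$ run over the critical points of $h_0$ on the zero level, and let $A_{\mu_x}$ be the type of $x$. Choose small disjoint balls $B_x$ around them, and then a small $\delta>0$. For $y$ near $0$, the manifolds $W^\pm=\{h_y\le\pm\delta\}$ are independent of $y$ up to isotopy. Put $W_y=\{h_y\le0\}$ and
\[
\mathcal U_x=H_k(W^+\cap B_x,W^-\cap B_x),\qquad\mathcal C_x(y)=H_k(W_y\cap B_x,W^-\cap B_x).
\]
By Morse theory and excision,
\[
H_k(W^+,W^-)=\bigoplus_x\mathcal U_x,\qquad H_k(W_y,W^-)=\bigoplus_x\mathcal C_x(y).
\]
The normal forms show that $\dim\mathcal U_x\le1$. Moreover $\mathcal U_x=0$ if $\mu_x=2$, or if $x$ is a non-degenerate point of index different from $k$. Let $u_x\colon H_k(W^+)\to\mathcal U_x$ be the natural map.

Suppose that all singular points over $y$ are middle folds, and that $r_x$ of them lie in $B_x$. Their marks factor through $\mathcal C_x(y)$. Let
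\[
R_x(y)\subset\mathcal U_x\oplus\C^{r_x}
\]
be the image of $\mathcal C_x(y)$ under the inclusion and these marks. Comparing the exact sequences of $(W_y,W^-)$ and $(W^+,W^-)$, we see that $H_k(W_y)$ maps onto the fiber product of $H_k(W^+)$ and $H_k(W_y,W^-)$ over $H_k(W^+,W^-)$. By Lemma~\ref{marked}(i) we may therefore replace the first summand of $Z_y$ by
\begin{equation}\label{model}
\Bigl\{(z,(c_x))\in H_k(W^+)\oplus\bigoplus_x\C^{r_x}:(u_x(z),c_x)\in R_x(y)\text{ for all }x\Bigr\}.
\end{equation}
Here the form depends only on $z$, and the marks are the entries of the $c_x$.

Let $l$ auxiliary walls pass through $0$, and let $y$ be on an arc of crossings ending at $0$. Then $\sum\mu_x+l\le n+1$ and $\sum r_x+l\ge n$. A polynomial of degree $\mu_x+1$ has at most $(\mu_x+1)/2$ double roots, so $r_x\le(\mu_x+1)/2$. It follows that either every $\mu_x$ is $1$, or there is one exceptional point $x$, with $(\mu_x,r_x)=(2,1)$ or $(3,2)$.

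\emph{All points are non-degenerate.} For a point $x$ of index $k$, the space $R_x(y)$ is zero on the negative side of its sheet, the diagonal on the sheet, and $\mathcal U_x$ on the positive side. For the other points it is zero. If $n$ sheets of middle folds and auxiliary walls meet at $0$, then a single arc passes through $0$, with the same Lagrangian on both sides. If $n+1$ of them meet, then by Lemma~\ref{marked}(ii) the $2(n+1)$ arcs carry the Lagrangians $\partial^0_a\La(Z_0)$ and $\partial^1_a\La(Z_0)$. The cycle condition is then \eqref{cocycle}.

\emph{The case $(2,1)$.} Here $\mathcal U_x=0$, so $R_x(y)$ is $0$ or $\C$. Accordingly $\La(Z_y)$ contains $(0,e_a)$ or $(e_a,0)$, where $a$ is the mark in $B_x$. The weight of the arc is zero.

\emph{The case $(3,2)$.} On $B_x$ we can write
\[
h_y=\pm v_1^4+c_2v_1^2+c_1v_1+c_0\pm v_2^2\pm\dots\pm v_{2k}^2.
\]
There are two critical points on the zero level, so $c_1=0$. The reflection $v_1\mapsto-v_1$ preserves $h_y$, interchanges these points, and acts on $\mathcal U_x$ by a sign. Multiplying by this sign, we get an automorphism of $R_x(y)$ which is the identity on $\mathcal U_x$ and a signed transposition on $\C^2$. By \eqref{model}, $\La(Z_y)$ is invariant under this signed transposition. So its weight is zero by Lemma~\ref{elem}(ii).
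\end{proof}

For a Morin map $f$ of a closed oriented $m$-manifold to an oriented $n$-manifold, write $w(f)=\sum_yw(f,y)$.

\begin{cor}\label{invariance}
The number $w(f)$ is a cobordism invariant and is additive under disjoint union. It does not change if $f$ is composed with an orientation preserving local diffeomorphism, provided that the composition is in general position.
\end{cor}

\begin{proof}
The first statement follows from Section~\ref{local} and Proposition~\ref{cycle}. The other two follow from \eqref{components}.
\end{proof}

\section{Morin function bundles}\label{bundles}

Let $\pi\colon E\to B$ be a bundle of closed oriented $2k$-manifolds over a closed oriented $2j$-manifold. We call a Morin map of the form
\[
f=(\pi,h)\colon E\to B\times\R
\]
a \emph{Morin function bundle} over $B$.

\begin{prop}\label{funbundle}
For a Morin function bundle, $w(f)=\langle L(T_vE),[E]\rangle$.
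\end{prop}

\begin{proof}
By Theorem~\ref{atiyah} we have to show that $w(f)=2^j\langle\ch_j(V^+-V^-),[B]\rangle$. We do this in three steps.

\emph{Step 1. Trading the singular fibers for auxiliary walls.} Triangulate $B$ smoothly. For each vertex $v$ choose a finite non-empty family $z_\alpha$, $\alpha\in I_v$, spanning $V_v$. Extend these vectors to flat sections over the open star $O_v$. For each $\alpha\in I_v$ choose a proper smooth function $\psi_\alpha\colon O_v\to[0,\infty)$, and set $\psi_\alpha=\infty$ outside $O_v$.

Over the point $(b,t,u)\in B\times\R^2$ consider the function $h|_{E_b}-t$, the classes $z_\alpha$, and the functions $\phi_\alpha=u-\psi_\alpha(b)$. After adding generic positive constants to the $\psi_\alpha$, we are locally in the situation of Proposition~\ref{cycle}. Choose a large generic number $c$ such that $|h|<c$, and such that for every $b$ there is a vertex $v$ with $\psi_\alpha(b)<c-1$ for all $\alpha\in I_v$.

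The total weight of the crossings on the boundary of $B\times[-c,c]^2$ is zero. On the side $t=c$ the sublevel set is all of $E_b$. On the side $u=c$ the unmarked vectors $z_\alpha$ span $V_b$. So on these two sides all weights vanish, by Lemmas~\ref{marked}(iii) and \ref{elem}(iii). On the side $u=-c$ no $z_\alpha$ is present, and the total weight is $w(f)$. On the side $t=-c$ the sublevel set is empty. Hence
\[
w(f)=w',
\]
where $w'$ is the total weight of the crossings of the auxiliary walls alone in $B\times[-c,c]$, with the coordinates $(b,u)$.

\emph{Step 2. Writing $w'$ as an integral.} Let $I$ be the disjoint union of the $I_v$. Define a Hermitian $I\times I$ matrix by $H_{\alpha\alpha'}=\beta(z_{\alpha'},z_\alpha)$ if the two open stars meet, and $H_{\alpha\alpha'}=0$ otherwise. Let $\La$ be its graph and let $\Theta$ be the corresponding cochain on $[0,\infty]^I$.

For a simplex $\tau$ of $B$, let $P_\tau$ be the closed face of the cube on which the coordinates belonging to vertices outside $\tau$ vanish. Put $P=\bigcup_\tau P_\tau$. Let $P_\infty\subset P$ consist of the points for which, for some $v$, all the coordinates in $I_v$ are infinite. By Lemma~\ref{marked}, the Lagrangians of the faces in $P_\infty$ are split. So by Proposition~\ref{stokes}, $\Theta$ defines a class
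\[
[\Theta]\in H^n(P,P_\infty\cup\{0\};\R).
\]
It is represented by the cellular cochain $\Phi\mapsto2^{-j-1}w(\La_\Phi)$.

Choose a small $\delta>0$ and a function $\chi\colon[-\infty,\infty)\to[0,\infty]$ which is $0$ below $-\delta$, is $\infty$ above $\delta$, increases smoothly in between, and has $\chi(0)=1$ and $\chi'(0)>0$. The map
\[
\rho\colon B\times[-c,c]\to P,\qquad\rho_\alpha(b,u)=\chi(u-\psi_\alpha(b)),
\]
has its image in the $n$-skeleton. The preimage of the center of an $n$-cell $\Phi$ consists of crossings with Lagrangian $\La_\Phi$, by Lemma~\ref{marked}(ii), and every crossing occurs in this way. Thus
\[
w'=2^{j+1}\langle[\Theta],\rho_*[B\times[-c,c]]\rangle .
\]

Let $b_v$ denote the barycentric coordinates of $b$. Consider also the piecewise semialgebraic map $\rho'\colon B\times[0,1]\to P$ given by
\[
\rho'_\alpha(b,s)=\frac{s\,b_v}{\max_{v'}b_{v'}-s\,b_v},\qquad\alpha\in I_v.
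\]
Both maps send the cylinder over $\tau$ to $P_\tau$, its bottom to $0$, and its top to $P_\tau\cap P_\infty$. The sets $P_\tau$ and $P_\tau\cap P_\infty$ are contractible. By induction on the simplices, $\rho$ and $\rho'$ are homotopic as maps of pairs.

The map $\rho'$ is an orientation preserving parametrization of the closure of the cone $\{p:p_\alpha=\lambda b_v,\ b\in B,\ 0<\lambda<\infty\}$. Consequently
\begin{equation}\label{cone}
w'=2^{j+1}\int_{B\times(0,\infty)}U^*\theta,\qquad U(b,\lambda)=\frac{1+i\lambda H(b)}{1-i\lambda H(b)},
\end{equation}
where $H(b)_{\alpha\alpha'}=\sqrt{b_vb_{v'}}\,H_{\alpha\alpha'}$ for $\alpha\in I_v$ and $\alpha'\in I_{v'}$.

\emph{Step 3. Evaluating the integral.} The matrix $H(b)$ represents the pull-back of $\beta$ by the surjection $\C^I\to V_b$, $e_\alpha\mapsto\sqrt{b_v}\,z_\alpha$. So it has constant rank, and its positive and negative spectral projections $\Pi^\pm$ define bundles isomorphic to $V^\pm$. The map $U$ extends continuously to $B\times[0,\infty]$. Over each simplex it is smooth in the variables $\sqrt{b_v}$ and $\arctan\lambda$.

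Deform $H(b)$ linearly to $\Pi^+-\Pi^-$. This does not change $U$ at $\lambda=0$ or $\lambda=\infty$, so it does not change the integral. With $\lambda=\tan(\varphi/2)$, the deformed map is
\[
U=e^{i\varphi}\Pi^++e^{-i\varphi}\Pi^-+(1-\Pi^+-\Pi^-),\qquad0\le\varphi\le\pi .
\]

For a family of projections $\Pi$ over $B$ put $g_\Pi(\varphi)=1+(e^{i\varphi}-1)\Pi$. Direct differentiation gives
\[
\tr(g_\Pi^{-1}dg_\Pi)^n=n\,i\,(-1)^j\bigl(2\sin\tfrac\varphi2\bigr)^{2j}\,d\varphi\wedge\tr\bigl(\Pi(d\Pi)^{2j}\bigr).
\]
We have $\int_0^{2\pi}(2\sin\frac\varphi2)^{2j}d\varphi=2\pi\binom{2j}{j}$. Also, $\ch_j$ of the image of $\Pi$ is represented by $\frac1{j!}(\frac i{2\pi})^j\tr(\Pi(d\Pi)^{2j})$. Therefore the integral of $g_\Pi^*\theta$ over $B\times[0,2\pi]$ is $\langle\ch_j(\operatorname{im}\Pi),[B]\rangle$, and each half of the interval contributes one half of it.

Continue $U$ by $g_{\Pi^++\Pi^-}(\varphi)$ for $\pi\le\varphi\le2\pi$. On the image of $\Pi^-$ this retraces the first half of the path. So the resulting family of loops is homotopic to $g_{\Pi^+}$. Hence the integral in \eqref{cone} is the value on $[B]$ of
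\[
\ch_j(V^+)-\tfrac12\ch_j(V^+\oplus V^-)=\tfrac12\ch_j(V^+-V^-).
\]
This proves the proposition.
\end{proof}

\section{Proof of the results}\label{proofs}

\subsection{Generators of the rational cobordism group}
In this subsection $n\ge3$. Put $X=ESO(2k)\times_{SO(2k)}\J$. Taking the product of a jet with $\mathrm{id}_{\R^n}$ defines a map $X\to Y$. The singular jets form closed subspaces $X_s\subset X$ and $Y_s\subset Y$, which have normal bundles of rank $2k$. The map is transverse to $Y_s$, and the preimage of $Y_s$ is $X_s$. Both complements are homotopy equivalent to $BSO(q)$, compatibly with the map. So we obtain a map from the exact sequence
\begin{equation}\label{gysin}
H_m(BSO(q))\to H_m(X)\xrightarrow{\ \varrho\ }H_{n-1}(X_s)\to H_{m-1}(BSO(q))
\end{equation}
to the analogous sequence of $Y$. In the latter, the homology of $Y_s$ is twisted by the orientation of the normal bundle.

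\begin{lem}\label{onto}
The map $H_m(X)\to H_m(Y)$ is surjective.
\end{lem}

\begin{proof}
Let $\widetilde Y_s\to Y_s$ be the double cover given by the choice of a unit vector in $\R^{n+1}$ normal to the image of the linear part. Its rational homology maps onto the twisted homology of $Y_s$. The unit vector defines a fibration $\widetilde Y_s\to S^n$.

The fiber of this fibration is homotopy equivalent to $X_s$. Indeed, we may normalize the linear part to be the projection $\R^{2k}\times\R^n\to\R^n$, which reduces the structure group to $SO(2k)$. We can then use the corresponding $n$ components of the jet as source coordinates. The contact type depends only on the restriction of the remaining component to $\R^{2k}\times0$. All other coefficients are unconstrained and form an affine space.

Since $S^n$ is $(n-1)$-connected, $H_{n-1}(X_s)\to H_{n-1}(\widetilde Y_s)$ is onto. The lemma now follows by a diagram chase in \eqref{gysin}.
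\end{proof}

A \emph{formal function} on a bundle $E\to B$ of closed oriented $2k$-manifolds is a section $s$ of the bundle with fiber $\J$ associated to $T_vE$. If $B$ is closed, oriented and of dimension $n-1$, then $s$ determines a class $[E,s]\in H_m(X)$. For example, the fiberwise jets of a Morin function bundle form a formal function.

\begin{lem}\label{generators}
The space $H_m(X)$ is spanned by the classes of Morin function bundles over closed stably parallelizable manifolds.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the span of the classes $[E,s]$ with stably parallelizable base. We first show that $\mathcal G=H_m(X)$.

The jet $|v|^2$ defines a section $\varsigma\colon BSO(2k)\to X_s\subset X$. By Theorem~\ref{ebert}, the bundles span $H_m(BSO(2k))$. Hence $\mathcal G$ contains $\varsigma_*H_m(BSO(2k))$. The linear homotopy from a non-zero linear function to $|v|^2$ stays in $\J$. So the map $BSO(q)\to X$ factors through $\varsigma$ up to homotopy, and therefore $\ker\varrho\subset\mathcal G$.

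The normal bundle of $X_s$ is the dual of the universal bundle. So $\varrho\varsigma_*(a)=\varsigma_*(e\cap a)$, where $e$ is the Euler class. Multiplication by $e$ is injective on $H^*(BSO(2k);\Q)$, so the cap product with $e$ is surjective. Thus
\begin{equation}\label{definite}
\varrho(\mathcal G)\supset\varsigma_*H_{n-1}(BSO(2k)).
\end{equation}

Now take a map $B\to X_s$ from a closed stably parallelizable $(n-1)$-manifold. It gives a vector bundle $K\to B$ with a family of singular jets. On the sphere bundle $E=S(K\oplus\R)$ define a formal function $s$ as follows. Its linear part is the fiberwise differential of the height function. Its higher order part is the given one at the south pole, is $|v|^2$ at the north pole, and is arbitrary elsewhere. Then $\varrho[E,s]$ is the class of $B\to X_s$ plus a class in the right side of \eqref{definite}. Hence $\varrho(\mathcal G)=H_{n-1}(X_s)$, and so $\mathcal G=H_m(X)$.

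It remains to replace formal functions by genuine ones. Given $(E,s)$, let $\mathcal F\to B$ be the bundle whose fiber is the space of functions on $E_b$ with all jets in $\J$. Let $\mathcal F'\to B$ be the corresponding bundle of spaces of formal functions. By Theorem~\ref{vass} and the Serre spectral sequence, $\mathcal F\to\mathcal F'$ is a homology isomorphism. So a positive multiple of $s_*[B]\in H_{n-1}(\mathcal F')$ is represented by a map $B'\to\mathcal F$ with $B'$ closed and stably parallelizable.

This map gives a family of functions on the pulled back bundle $E'\to B'$. Make the family smooth, and perturb the resulting map $E'\to B'\times\R$ into general position. Its first component remains a bundle projection, so we obtain a Morin function bundle. Its class is the same multiple of $[E,s]$. Indeed, both are obtained from $H_{n-1}(\mathcal F')$ by the homological Gysin map of $\mathcal F'\times_BE\to\mathcal F'$, followed by the tautological map to $X$.
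\end{proof}

\subsection{Proof of the Poincar\'e-Hopf type formula}

\begin{prop}\label{framed}
We have $\sigma(M)=w(f)$ if $N=\R^n$, or if $N$ is closed and stably parallelizable.
\end{prop}

\begin{proof}
First let $n=1$. By Novikov additivity, $\sigma(M)$ is the sum of the signatures of the elementary cobordisms of $f$. Suppose that the handle of such a cobordism has index $k$ and that its attaching sphere is rationally null-homologous. Then the signature is $\sgn A$, and the weight is
\[
\frac2\pi\int_0^\infty\frac{A\,ds}{s^2+A^2}=\sgn A .
\]
In all other cases the intersection form is zero, and either there is no crossing or its Lagrangian is $0\oplus\C$.

Now let $n\ge3$ and $N=\R^n$. By Corollary~\ref{invariance}, $\sigma(M)-w(f)$ is an additive cobordism invariant. By Theorem~\ref{ando}, any rational linear relation between classes of Morin maps in $H_m(Y)$ is therefore satisfied by their values of $\sigma-w$. So it suffices to check the formula on maps whose classes span $H_m(Y)$.

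Let $f=(\pi,h)$ be a Morin function bundle over a closed stably parallelizable manifold $B$. By Hirsch's theorem there is an orientation preserving immersion $\iota\colon B\times\R\to\R^n$. After a small perturbation of $f$, the map $\iota\circ f$ is in general position. Corollary~\ref{invariance} and Proposition~\ref{funbundle} give
\[
w(\iota\circ f)=w(f)=\langle L(T_vE),[E]\rangle=\sigma(E).
\]

The class of $\iota\circ f$ in $H_m(Y)$ is the image of the class of $f$ in $H_m(X)$. To see this, note that the direction of the factor $\R$ defines a map $B\to S^n\subset\R^{n+1}$, which is null-homotopic for dimension reasons. A null-homotopy gives a trivialization of $TB\oplus\R$. In it, the jet of $(\iota\circ f)\times\mathrm{id}_\R$ deforms within $\Omega$ to the product of the fiberwise jet of $h$ and $\mathrm{id}_{\R^n}$. By Lemmas~\ref{onto} and \ref{generators}, these classes span $H_m(Y)$. This settles the case $N=\R^n$.

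Finally let $N$ be closed, connected and stably parallelizable, with $n\ge3$. Let $F$ be the fiber over a regular value $y_0$. Oriented cobordism groups of odd dimension are finite. After replacing $f$ by a disjoint union of slightly perturbed copies, we may therefore assume that $F=\partial F'$.

Take a small disk $D^n$ around $y_0$ and replace its preimage $D^n\times F$ by $S^{n-1}\times F'$. Map the latter to a collar of $\partial D^n$ by the product of the identity of $S^{n-1}$ and a Morse function on $F'$ with distinct critical values. The new source is cobordant to $M$, and there are no new crossings. The new map misses $y_0$. Since $N-\{y_0\}$ is open and parallelizable, it immerses in $\R^n$. Corollary~\ref{invariance} now reduces the statement to the previous case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lclass}]
Proposition~\ref{cycle}, applied over generic $(n+1)$-simplices, shows that $\omega_n(f)$ is a cocycle. The space $H_n(N;\Q)$ is spanned by generic maps $g\colon N'\to N$ from closed stably parallelizable $n$-manifolds. The pull-back $f'\colon M'\to N'$ of $f$ is a Morin map, and $TM'$ is stably the pull-back of $TM-f^*TN$. By Proposition~\ref{framed} and Hirzebruch's signature theorem,
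\[
\langle[\omega_n(f)],g_*[N']\rangle=w(f')=\sigma(M')=\langle f_!L(TM-f^*TN),g_*[N']\rangle .
\]
The last statement follows from $L(TM)=f^*L(TN)\cup L(TM-f^*TN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replace $N$ by the double of a compact neighborhood of $f(M)$. We still have $f^*L(TN)=1$. So by Theorem~\ref{Lclass},
\[
\sigma(M)=\langle f_!L(TM-f^*TN),[N]\rangle=\langle[\omega_n(f)],[N]\rangle=w(f).\qedhere
\]
\end{proof}

\subsection{Proof for a $3$-dimensional target}

\begin{proof}[Proof of Theorem~\ref{three}]
A stable map to a $3$-manifold is a Morin map. Here $j=1$ and $k=2l-1$, so $A$ is skew-symmetric. Put $a=A_{23}$, $b=A_{31}$ and $c=A_{12}$. Then
\[
\Delta=\det(S-A)=s_1s_2s_3+a^2s_1+b^2s_2+c^2s_3 .
\]
We have $\Delta G_{12}=ab+cs_3$ and $\Delta G_{21}=ab-cs_3$, and the other off-diagonal entries follow by cyclic permutation. Hence
\[
C(G)=3(G_{12}G_{23}G_{31}-G_{21}G_{32}G_{13})=6abc/\Delta^2 .
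\]
If $abc=0$, the weight is zero. Otherwise, rescaling the variables in \eqref{weight} gives
\[
w(f,y)=-\varepsilon\sgn(abc)\,\frac2{\pi^2}\int_{(0,\infty)^3}\frac{ds_1\,ds_2\,ds_3}{(s_1s_2s_3+s_1+s_2+s_3)^2}.
\]
Integrating successively in $s_3$ and $s_2$, we find that the integral equals
\[
\int_0^\infty\!\!\int_0^\infty\frac{ds_2\,ds_1}{(1+s_1s_2)(s_1+s_2)}=\int_0^\infty\frac{2\log s_1}{s_1^2-1}\,ds_1=\frac{\pi^2}2 .
\]
So $w(f,y)=-\varepsilon\sgn(abc)$, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Proof of the remaining statements}

\begin{proof}[Proof of Corollary~\ref{bound}]
Combine Theorems~\ref{main}, \ref{three} and \ref{Lclass} with Lemma~\ref{elem}(i) and \eqref{components}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
The class $L_{m/4}$ is non-zero in $H^m(BSO(d);\Q)$ for all $d\ge2$, since its restriction to $BSO(2)$ is a non-zero multiple of $e^{m/2}$.

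(i) For $n=1$ take a Morse function on a complex projective space. For $n\ge3$, recall that $X\to BSO(2k)$ has a section. So by Lemma~\ref{generators} some Morin function bundle over a stably parallelizable manifold has a total space of non-zero signature. Compose it with an immersion into $\R^n$ and perturb.

(ii) By Theorem~\ref{ebert} there is a bundle with $q$-dimensional fibers over a closed stably parallelizable $n$-manifold whose total space has non-zero signature. It has no singular fibers.

(iii) A Pontryagin number given by a count of singular fibers vanishes on the total spaces of all such bundles. Since $m<2q+2$, the map $H^m(BSO;\Q)\to H^m(BSO(q);\Q)$ is an isomorphism. Now apply Theorem~\ref{ebert} with $d=q$.
\end{proof}

\end{document}
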